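# MULTIPLICITY LOCI OF THETA DIVISORS, AND ARBITRARY SUBVARIETIES OF ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

## Introduction

Our aim is to decide which projective varieties occur as connected components of the singular locus of an irreducible theta divisor, or of its higher multiplicity loci. Such a variety must embed in an abelian variety. We show that nothing else is required.

Let $(A,\Theta)$ be a complex principally polarized abelian variety (p.p.a.v.), and put
$$\Sigma_m(\Theta)=\{x\in A \mid \operatorname{mult}_x\Theta\ge m\}.$$
These loci have been studied since the work of Andreotti and Mayer [AM], and the general theorems about them are restrictions. Kollár [Kol] proved that $\Sigma_m(\Theta)$ has codimension at least $m$ in $A$. Ein and Lazarsfeld [EL] proved that an irreducible $\Theta$ is normal with rational singularities, so that $\Sigma_2(\Theta)$ has codimension at least three. Meng and Popa [MP], and independently Huang and Jiang [HJ], recently showed that codimension three occurs only for hyperelliptic Jacobians. Their work also shows that, for irreducible $\Theta$, the subscheme defined by the first Hodge ideal is empty or integral of minimal class.

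The familiar positive-dimensional examples are equally special. On a Jacobian, $\Sigma_m(\Theta)$ is a Brill–Noether locus. Debarre [D] constructed non-simple examples whose singularities come from products of base loci of two polarizations. One might therefore hope for a structure theorem covering all components. Our main result rules this out.

**Theorem 1.** *Let $Z$ be a non-empty closed algebraic subset of an abelian variety $B_0$, and let $m\ge2$. There exist a p.p.a.v. $(A,\Theta)$ with $\Theta$ irreducible, and an embedding $\iota:B_0\hookrightarrow A$, such that $\iota(Z)$ is open and closed in $\Sigma_m(\Theta)$. At every point of $\iota(Z)$, the divisor $\Theta$ has multiplicity exactly $m$ and an integral tangent cone.*

**Corollary 2.** *Fix $m\ge 2$. A connected reduced projective scheme is isomorphic to a connected component of $\Sigma_m(\Theta)$ for some irreducible theta divisor $\Theta$ if and only if it embeds in an abelian variety.*

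For example, every abelian variety and every smooth curve of positive genus is such a component, for every $m$. A connected component need not be equidimensional, normal or Cohen–Macaulay. The reduced structure is essential here, since the analogous statement for the singular scheme is false (Remark 3.2).

The difficulty is that a theta divisor does not move in a linear series, so one cannot impose singularities on it and appeal to Bertini. We restore this possibility by encoding the coefficients of a section of a non-principal polarization in the moduli of auxiliary elliptic curves. Let $L$ be an ample line bundle on an abelian variety $X$, and assume that the kernel $K(L)$ of the polarization is killed by $2$. A maximal isotropic subgroup $G\subset K(L)$ acts on $H^0(X,L)$ by commuting involutions $T_\ell$. In §1 we define an explicit dense open set of *admissible* sections.

**Theorem 3.** *For every admissible $f\in H^0(X,L)$ there is a p.p.a.v. $(A,\Theta)$ containing $X$ with the following property. Some translate of $X$ has an analytic neighborhood $X\times\Delta$, where $\Delta$ is a polydisc with coordinates $y_\ell$ $(0\ne \ell\in G)$, in which $\Theta$ is the divisor of*
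$$\Phi_f=\prod_{0\neq\ell\in G}\bigl(1+y_\ell^2\,T_\ell\bigr)f .$$

Although $A$ varies with $f$, the equation $\Phi_f$ is linear in $f$. To prove Theorem 1, we place $Z$ diagonally in a large power of a Jacobian, and take $f$ general among the sections singular along it. A careful choice of $G$ ensures that the variables $y_\ell$ create no new branches of the multiplicity locus through $Z$.

The closest earlier work is [D], from which we take the idea of gluing complementary polarizations. The subgroup $G$ is found by the Gilbert–Varshamov counting argument, in the symplectic form used for quantum codes [CRSS]. The conclusion is in the spirit of Vakil's Murphy's law [V], although it concerns the global isomorphism type of a variety.

This result falls short of the central problem left by [EL], which is to bound the multiplicities of irreducible theta divisors sharply and to classify the extremal cases (see [MP]). We make no progress on that problem. Our abelian varieties are non-simple and of very large dimension, and their theta divisors have other singularities away from $Z$ (Remark 3.3).

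Theorem 3 is proved in §1. In §2 we construct the required linear series, and §3 contains the proof of Theorem 1.

## §0. Notation and Conventions

(0.1). The ground field is $\mathbf C$. Multiplicity loci carry their reduced structure. We write $\Sigma_m(s)$ for the locus where a section $s$ vanishes to order at least $m$.

(0.2). For an ample line bundle $L$ on an abelian variety $X$, the theta group $\mathcal G(L)$ is a central extension of $K(L)$ by $\mathbf C^*$. We use the following facts from [Mum, §1] and [LB, Chapter 6]. The group $K(L)$ has order $h^0(L)^2$, its commutator pairing is non-degenerate, and $\mathcal G(L)$ acts irreducibly on $H^0(X,L)$. Isotropic subgroups of $K(L)$ lift to $\mathcal G(L)$.

If a subgroup $\widetilde H\subset\mathcal G(L)$ maps isomorphically onto $H\subset K(L)$, then $L$ descends to an ample line bundle on $X/H$. The sections of that bundle are the $\widetilde H$-invariant sections of $L$, and they form a space of dimension $h^0(L)/|H|$.

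(0.3). Let $\Xi$ be a symmetric irreducible theta divisor on $B$. Then $|2\Xi|$ is free and embeds $B/\pm1$ in projective space [LB, (4.8.1)]. Thus the resulting map $\varphi:B\to\mathbf P$ has fibres $\{\pm x\}$, and it is an immersion outside $B[2]$.

## §1. Theta Divisors Attached to a Linear Series

In this section $L$ is an ample line bundle on an abelian variety $X$, with $K(L)$ killed by $2$. Put $d=h^0(X,L)$.

*Admissible Sections*

Fix a maximal isotropic subspace $G$ of the symplectic $\mathbf F_2$-vector space $K(L)$. Lift $G$ and an isotropic complement to subgroups of $\mathcal G(L)$. The complement is identified with the group $\widehat G$ of characters $G\to\{\pm1\}$. We obtain operators $T_\ell$ $(\ell\in G)$ and $S_\psi$ $(\psi\in\widehat G)$, and a basis $(s_\chi)_{\chi\in\widehat G}$ of $H^0(X,L)$, such that
$$T_\ell s_\chi=\chi(\ell)s_\chi,\qquad S_\psi s_\chi=s_{\psi\chi}.$$

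**Definition 1.1.** A section $f=\sum a_\chi s_\chi$ is *admissible* if every $a_\chi$ is non-zero and, for each $0\ne\ell\in G$, the number
$$\rho_\ell(f)=\prod_\chi a_\chi^{\chi(\ell)}$$
is not an eighth root of unity.

**Lemma 1.2.** *If $f$ is admissible, there are non-zero numbers $c$ and $\kappa_\ell$ $(0\ne\ell\in G)$, with $\kappa_\ell^4\ne1$, such that*
$$a_\chi=c\prod_{\ell\,:\,\chi(\ell)=-1}\kappa_\ell\qquad\text{for all }\chi. \tag{1.2.1}$$

*Proof.* Choose logarithms of the $a_\chi$, and expand
$$\log a_\chi=\sum_{\ell\in G}\beta_\ell\,\chi(\ell),\qquad \beta_\ell=\frac1d\sum_\chi\chi(\ell)\log a_\chi .$$
Then (1.2.1) holds with $c=\exp(\sum\beta_\ell)$ and $\kappa_\ell=\exp(-2\beta_\ell)$. Moreover $\kappa_\ell^{4d}=\rho_\ell(f)^{-8}\ne1$. ∎

*The Gluing Construction*

*Proof of Theorem 3.* For $0\ne\ell\in G$, the four numbers $\pm\kappa_\ell,\pm\kappa_\ell^{-1}$ are distinct. Let $x:E_\ell\to\mathbf P^1$ be the double cover branched over them, with origin the point over $\kappa_\ell$. The bundle $L_\ell=x^*\mathcal O(1)$ has a basis of sections $e^\ell_+,e^\ell_-$ with $x=e^\ell_-/e^\ell_+$.

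Translations by the non-zero points of $E_\ell[2]=K(L_\ell)$ induce the three involutions of $\mathbf P^1$ that exchange the branch points in pairs. Two of these are $x\mapsto-x$ and $x\mapsto 1/x$. Hence $\mathcal G(L_\ell)$ contains elements $\delta_\ell$ and $\sigma_\ell$ with
$$\delta_\ell\, e^\ell_\pm=\pm e^\ell_\pm,\qquad \sigma_\ell\, e^\ell_\pm=e^\ell_\mp .$$

On $Y=X\times\prod E_\ell$, let $L_Y$ be the exterior product of $L$ and all the $L_\ell$. Then $h^0(L_Y)=2^{d-1}d$. Consider the non-zero section
$$\theta=\sum_{\chi\in\widehat G}s_\chi\otimes\bigotimes_{\ell\ne0}e^\ell_{\chi(\ell)} . \tag{1.3}$$
It is fixed by the following elements of $\mathcal G(L_Y)$, each acting as the identity on the factors not displayed:
$$T_\ell\otimes\delta_\ell\quad(0\ne\ell\in G),\qquad\qquad S_\psi\otimes\bigotimes_{\psi(\ell)=-1}\sigma_\ell\quad(\psi\in\widehat G).$$
Indeed, elements of the first kind fix each term of (1.3), and those of the second kind permute the terms.

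Since the group they generate fixes $\theta$, it contains no scalar other than $1$. It therefore maps isomorphically onto a subgroup $H\subset K(L_Y)$, and $|H|\le2^{d-1}d$ by (0.2). On the other hand, the images of $\delta_\ell$ and $\sigma_\ell$ form a basis of $E_\ell[2]$. The projection of $H$ to $\prod E_\ell[2]$ consequently has order $2^{d-1}d$. It follows that
$$|H|=h^0(L_Y)\qquad\text{and}\qquad H\cap(X\times\{0\})=0 .$$

Thus $L_Y$ descends to a principal polarization on $A=Y/H$, and $\theta$ descends to the equation of its theta divisor $\Theta$. The étale map $Y\to A$ is injective on the product of $X$ with a sufficiently small neighborhood of the origin in $\prod E_\ell$.

We now compute $\theta$ there. The function $(\kappa_\ell-x)/(\kappa_\ell+x)$ has a zero of order two at the origin of $E_\ell$, so it equals $y_\ell^2$ for a local coordinate $y_\ell$. In a suitable local frame of $L_\ell$,
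$$e^\ell_+=1+y_\ell^2,\qquad e^\ell_-=\kappa_\ell(1-y_\ell^2).$$
Substituting in (1.3) and using (1.2.1), we find
$$c\,\theta=\sum_\chi a_\chi\prod_{\ell\neq0}\bigl(1+\chi(\ell)y_\ell^2\bigr)s_\chi=\Phi_f .\qquad\blacksquare$$

## §2. Sections Singular Along a Prescribed Subvariety

Fix $Z\subset B_0$ and $m$ as in Theorem 1. We now choose the data $X$, $L$ and $G$ to which Theorem 3 will be applied.

*The Ambient Variety*

Embed $B_0$ as a proper abelian subvariety of an abelian variety $B_1$ of dimension at least two. Let $C$ be a smooth complete intersection curve of ample divisors in the dual $\widehat B_1$. By the Lefschetz theorem, $H_1(C,\mathbf Z)\to H_1(\widehat B_1,\mathbf Z)$ is onto, so $B_1$ embeds in the Jacobian $B$ of $C$. Let $\Xi$ be a symmetric theta divisor on $B$, and let $\varphi$ be as in (0.3).

We translate $Z$ by a point $b\in B$ with $4b\notin B_0$, and keep the name $Z$. Then
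$$2(z+z')\ne0\qquad\text{for all }z,z'\in Z.$$
Fix $e\ge1$ such that $\varphi(Z)$ is cut out as a set by forms of degree $e$.

Let $(Q,L_Q)$ be a $(1,2)$-polarized abelian surface whose pencil has no fixed component. Its base locus is invariant under the four translations in $K(L_Q)$, and $L_Q^2=4$. So there are four reduced base points. At each of them, a basis of $H^0(Q,L_Q)$ gives local coordinates once a frame is chosen. Set
$$W=H^0(Q,L_Q)^{\otimes(m-2)},\qquad n=\dim Z+\dim W,\qquad R=2^n+9 .$$
When $m=2$ we have $W=\mathbf C$, and $Q$ plays no role.

Let $N>2R+2e$ be an integer, to be chosen large. Put $M=\mathcal O_B(2\Xi)^{\boxtimes N}$ on $B^N$, and
$$X=B^N\times Q^{m-2},\qquad L=M\boxtimes L_Q^{\boxtimes(m-2)} .$$
Then $K(L)=B[2]^N\times K(L_Q)^{m-2}$ is killed by $2$, and $H^0(X,L)=H^0(B^N,M)\otimes W$ has dimension $d\ge2^N$.

Let $Z'\subset B^N$ be the diagonal copy of $Z$, and define
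$$V=\{v\in H^0(B^N,M)\mid Z'\subset\Sigma_2(v)\}.$$
We will produce elements of $V$ as products of sections involving disjoint sets of factors of $B^N$. Such a product lies in $V$ as soon as two of its constituents vanish on $Z'$.

By a *minor on $\{i,j\}$* we mean a section
$$s(z_i)t(z_j)-t(z_i)s(z_j),\qquad s,t\in H^0(B,\mathcal O_B(2\Xi)).$$
Minors vanish on $Z'$. If $\varphi(z_i)\ne\varphi(z_j)$, then some minor on $\{i,j\}$ is non-zero at $z$.

Let $U\subset B^N$ be the open set of points $z$ such that, for all $i$ and $j$ (possibly equal),
$$z_i-z_j\notin B[2]\setminus\{0\},\qquad 2(z_i+z_j)\ne0,\qquad z_i\notin-Z .$$
It contains $Z'$. For $z\in U$ and $\eta,\eta'\in B[2]$, (0.3) gives
$$\varphi(z_i+\eta)=\varphi(z_j+\eta')\iff z_i=z_j\ \text{ and }\ \eta=\eta' . \tag{2.1}$$

*The Isotropic Subgroup*

For $\ell\in K(L)$, write $\bar\ell=(\ell_1,\dots,\ell_N)$ for its component in $B[2]^N$. Call $\ell$ *spread* if there are $R$ pairwise disjoint pairs $\{i,j\}$ with $\ell_i\ne\ell_j$. In that case at least $R$ of the $\ell_i$ are non-zero.

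**Lemma 2.2.** *For $N\gg0$ there is a maximal isotropic subgroup $G\subset K(L)$ all of whose non-zero elements are spread.*

*Proof.* Suppose that $\ell$ is not spread, and take a maximal family of disjoint pairs with $\ell_i\neq\ell_j$. Outside the union of these pairs, which has fewer than $2R$ elements, all the $\ell_i$ agree. So the number of elements that are not spread is at most $C_0N^{2R}$, with $C_0$ independent of $N$.

The symplectic group is transitive on non-zero vectors. Each non-zero vector therefore lies in the fraction $(d-1)/(d^2-1)=1/(d+1)$ of all maximal isotropic subgroups. Since $C_0N^{2R}<2^N<d+1$ for large $N$, some such subgroup avoids every non-zero element that is not spread. ∎

We fix such $N$ and $G$. The next three lemmas give the properties of $V$ that we need.

**Lemma 2.3.** *Let $z\in U$, let $\Lambda\subset G$ have at most $2^n$ elements, and let $0\ne\ell\in\Lambda$. There is a section $v\in V$ with*
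$$v(z+\bar\ell)\ne0,\qquad v(z+\bar\lambda)=0\quad\text{for all }\lambda\in\Lambda\setminus\{\ell\}.$$

*Proof.* Since $\ell$ is spread, (2.1) provides two minors, on disjoint pairs, that are non-zero at $z+\bar\ell$.

For each $\lambda\in\Lambda\setminus\{\ell\}$, the element $\ell-\lambda$ is spread, so $\ell_j\ne\lambda_j$ for at least $R$ indices $j$. Choose such an index $j(\lambda)$ for each $\lambda$, distinct from one another and from the four indices already used. By (2.1), on the factor $j=j(\lambda)$ there is a section of $\mathcal O_B(2\Xi)$ that vanishes at $z_j+\lambda_j$ but not at $z_j+\ell_j$.

On each remaining factor $j$, choose a section that is non-zero at $z_j+\ell_j$. The product of all these sections with the two minors is the required $v$. ∎

**Lemma 2.4.** *For general $v\in V$, one has $\Sigma_2(v)\cap U=Z'$.*

*Proof.* By Bertini's theorem it suffices to examine base points $z\in U\setminus Z'$ of $V$.

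If there are two disjoint pairs with $z_i\ne z_j$, a product containing two minors shows that $z$ is not a base point. So all coordinates of $z$, with at most one exception, equal a single point $x$.

Suppose that $x\notin Z$. Since also $x\notin-Z$, some form of degree $e$ vanishes on $\varphi(Z)$ but not at $\varphi(x)$. Its associated symmetric multilinear form defines a section on any $e$ factors, and this section vanishes on $Z'$. Use it on two disjoint sets of $e$ indices at which $z_j=x$. The resulting product again shows that $z$ is not a base point.

Thus $x\in Z$, and exactly one coordinate $z_i$ differs from $x$. The set of such points has dimension at most $\dim Z+\dim B<2\dim B$.

At such a point, choose a minor $\mu$ on a pair containing $i$, with $\mu(z)\ne0$. Choose two further pairs, disjoint from this pair and from each other. Consider the sections $\mu\nu r\in V$, where $\nu$ is a minor on one of the further pairs, and $r$ is a section on the remaining factors with $r(z)\ne0$. These sections vanish at $z$. Since $\varphi$ is an immersion at $x$, the differentials of the minors on each further pair span the conormal space of the diagonal of $B\times B$ at $(x,x)$.

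Being singular at $z$ therefore imposes at least $2\dim B$ linear conditions on $V$. A dimension count shows that a general $v$ is singular at none of these points. ∎

**Lemma 2.5.** *A general $f\in V\otimes W$ is admissible.*

*Proof.* It suffices to show that any two of the coordinates $a_\chi$ are linearly independent on $V\otimes W$. Then each is non-zero, and by unique factorization each $\rho_\ell$ is a non-constant rational function on $V\otimes W$.

Suppose that a non-zero combination $\gamma$ of $a_\chi$ and $a_\psi$, with $\chi\ne\psi$, annihilates $V\otimes W$. Let $G'=\ker(\chi\psi)$. For $\ell\in G'$ we have $\gamma\circ T_\ell=\pm\gamma$, so $\gamma$ also annihilates $T_\ell(V\otimes W)$.

Choose disjoint sets $J_1,J_2$ of four indices each, and regard $B[2]^{J_i}$ as a subgroup of $K(L)$. We claim that $G'^\perp$ meets one of these two subgroups trivially. Otherwise choose $0\ne u_i\in G'^\perp\cap B[2]^{J_i}$ for $i=1,2$. As $G$ has index two in $G'^\perp$, it contains one of $u_1$, $u_2$ and $u_1+u_2$. That element is non-zero and has at most eight non-zero components. It cannot be spread, which proves the claim.

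For $J=J_1$ or $J=J_2$, it follows by duality that the projection $G'\to B[2]^J$ is onto. Write $H^0(X,L)=H_J\otimes H'$, where $H_J$ is the space of sections on the factors in $J$. A non-zero product $\mu\in H_J$ of two minors satisfies $\mu\otimes H'\subset V\otimes W$. The theta group of these four factors acts irreducibly on $H_J$, so the spaces $T_\ell(\mu\otimes H')$, for $\ell\in G'$, span $H^0(X,L)$. Hence $\gamma=0$, a contradiction. ∎

## §3. Multiplicity Loci

We keep the notation of §2.

*A Bertini Argument*

Regard $f\in V\otimes W$ as a $W$-valued section of $M$ on $B^N$, and $\Phi_f$ as a $W$-valued section on $B^N\times\mathbf C^{d-1}$. Then
$$\Phi_f=f+\sum_{\ell\ne0}y_\ell^2\,T_\ell f+O(|y|^4),$$
so $\Phi_f$ vanishes to order at least two along $Z'\times\{0\}$.

Each $T_\ell$ is a tensor product $T'_\ell\otimes T''_\ell$. Here $T''_\ell$ is an automorphism of $W$, and $T'_\ell v$ vanishes at $z$ exactly when $v$ vanishes at $z+\bar\ell$.

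**Proposition 3.1.** *Fix $0\ne\omega_0\in W^*$. A general $f\in V\otimes W$ has the following properties.*

(3.1.1). *For every $z\in Z'$ and every $0\ne\omega\in W^*$, the quadratic term of $\omega(\Phi_f)$ at $(z,0)$ has rank at least three.*

(3.1.2). *The locus $\Sigma_2(\omega_0(\Phi_f))$ coincides with $Z'\times\{0\}$ in a neighborhood of that set.*

*Proof.* Let $\Lambda$ consist of $n$ non-zero elements of $G$. For fixed $z\in Z'$ and $\omega\neq0$, the $n$ linear conditions
$$\omega\bigl((T_\ell f)(z)\bigr)=0\qquad(\ell\in\Lambda)$$
on $f\in V\otimes W$ are independent. To see this, test them on sections $v\otimes w$, with $v$ given by Lemma 2.3 and $\omega(T''_\ell w)\ne0$.

The pairs $(z,[\omega])$ form a set of dimension $n-1$, and there are finitely many choices of $\Lambda$. So for general $f$,
$$\#\{\,0\ne\ell\in G\mid \omega((T_\ell f)(z))=0\,\}\le n-1\quad\text{for all }z\in Z',\ \omega\ne0. \tag{$*$}$$
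The quadratic term in (3.1.1) is the sum of a form in the $z$-variables and the diagonal form $\sum\omega((T_\ell f)(z))\,y_\ell^2$. By $(*)$, its rank is at least $d-n\ge3$.

For (3.1.2), put $F_f=\omega_0(\Phi_f)$. Let $I\subset G\setminus\{0\}$ have at most $n-1$ elements, and let $\mathbf C^I$ be the subspace where $y_\ell=0$ for all $\ell\notin I$. On this subspace, the operator defining $\Phi_f$ is
$$\prod_{\ell\in I}(1+y_\ell^2T_\ell)=\sum_{\lambda\in\langle I\rangle}c_\lambda(y)\,T_\lambda,\qquad c_\ell(y)=y_\ell^2+O(|y|^4)\ \text{ for }\ell\in I.$$
If $y\in\mathbf C^I$ is small and non-zero, then $c_\ell(y)\ne0$ for an index $\ell\in I$ maximizing $|y_\ell|$. Apply Lemma 2.3 to this $\ell$, with $\Lambda=\langle I\rangle$. It shows that the linear series $\{F_f\}$ on $U\times\mathbf C^I$ has no base point with $y$ small and non-zero.

By Bertini's theorem, a general $F_f$ restricted to $U\times\mathbf C^I$ has no singular point with $y$ small and non-zero. We can arrange this for all of the finitely many $I$ at once.

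Now fix $z^0\in Z'$, and let $I$ be the set in $(*)$ for $z^0$ and $\omega_0$. We have
$$\partial F_f/\partial y_\ell=2y_\ell\,h_\ell,\qquad h_\ell(z^0,0)=\omega_0((T_\ell f)(z^0)),$$
with $h_\ell$ regular. A singular point $(z,y)$ of $F_f$ close to $(z^0,0)$ must therefore have $y_\ell=0$ for $\ell\notin I$. It is then a singular point of the restriction to $U\times\mathbf C^I$, so $y=0$.

Finally, $z$ is a singular point of $\omega_0(f)$, which is a general element of $V$. Lemma 2.4 gives $z\in Z'$. ∎

*The Theta Divisor*

*Proof of Theorem 1.* Choose $f\in V\otimes W$ admissible and satisfying Proposition 3.1. Let $(A,\Theta)$ be given by Theorem 3. Fix a point $q\in Q^{m-2}$ each of whose coordinates is a base point of $|L_Q|$.

Let $\xi_j=(\xi_{j0},\xi_{j1})$ be the local coordinates at $q$ on the $j$-th copy of $Q$, given by the two sections of $L_Q$. Then $W$ is the space of multilinear forms in $\xi_1,\dots,\xi_{m-2}$. Near
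$$Z''=Z'\times\{q\}\times\{0\}\subset X\times\Delta\subset A,$$
the divisor $\Theta$ has the equation
$$\sum_{\alpha\in\{0,1\}^{m-2}}\Phi_\alpha(z,y)\,\xi_{1\alpha_1}\cdots\xi_{m-2,\alpha_{m-2}}=0, \tag{$**$}$$
where the $\Phi_\alpha$ are the components of $\Phi_f$. The set $Z''$ is the image of the original $Z$ under the embedding
$$\iota:B_0\longrightarrow A,\qquad x\longmapsto\bigl((x+b,\dots,x+b),\,q,\,0\bigr).$$

We first determine $\Sigma_m(\Theta)$ near $Z''$. Each $\Phi_\alpha$ vanishes doubly along $Z'\times\{0\}$, so $Z''\subset\Sigma_m(\Theta)$.

Conversely, let $(z,\xi,y)$ be a nearby point of multiplicity at least $m$. Differentiating $(**)$ once in each group of variables $\xi_j$ shows that every $\Phi_\alpha$ vanishes to order at least two at $(z,y)$. By (3.1.2), $z\in Z'$ and $y=0$.

Suppose that some $\xi_j$ is non-zero at this point. Differentiate $(**)$ with respect to $\xi_{i0}$ for every $i\ne j$, and then hold $\xi_j$ at its given value. The result is $\omega(\Phi_f)$ for a non-zero $\omega\in W^*$. We have taken $m-3$ derivatives, so it vanishes to order at least three at $(z,0)$. This contradicts (3.1.1). Hence $\xi=0$, and $Z''$ is open and closed in $\Sigma_m(\Theta)$.

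Next we examine the tangent cone at a point of $Z''$. Let $P$ be the term of degree $m$ in $(**)$. It is quadratic in the local coordinates $(z,y)$ and linear in each $\xi_j$. By (3.1.1), substituting any non-zero vectors for all the $\xi_j$ gives a quadratic form of rank at least three. In particular $P\ne0$, and the multiplicity is exactly $m$.

The factors of $P$ are homogeneous in each group of variables. A non-constant factor involving only the $\xi_j$ would have a zero with every $\xi_j\ne0$, giving a quadratic form of rank zero. Two factors of degree one in $(z,y)$ would give rank at most two. Both are impossible, so $P$ is irreducible.

It remains to prove that $\Theta$ is irreducible. If it is not, the decomposition theorem [LB, (4.3.1)] gives
$$(A,\Theta)=(A_1,\Theta_1)\times(A_2,\Theta_2)$$
with both factors of positive dimension. Take $x\in Z''$. Its tangent cone is integral, so $x$ lies on only one of the divisors $pr_i^*\Theta_i$, say the first.

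That divisor then has multiplicity $m$ along all of $x+A_2$. As $x+A_2$ is connected and $Z''$ is open and closed in $\Sigma_m(\Theta)$, we get $x+A_2\subset Z''$. Consequently $A_2$ is an abelian subvariety of $B^N\subset A$. The polarization induced on $B^N$ is that of $M$, which is divisible by two. It cannot restrict to a principal polarization on $A_2$, and this contradiction completes the proof. ∎

Corollary 2 follows by taking $Z$ connected.

**Remark 3.2.** Theorem 1 has no analogue for the singular *scheme*, defined by a local equation of $\Theta$ and its partial derivatives. Suppose that a smooth variety $Z$ of codimension $c$ in $A$ is a connected component of this scheme. The Hessian is then an everywhere non-degenerate quadratic form on the normal bundle of $Z$, with values in $\mathcal O_Z(\Theta)$. Taking determinants gives
$$\omega_Z^{\otimes2}\cong\mathcal O_Z(c\,\Theta).$$
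So $\omega_Z$ must be ample. This excludes, for instance, all abelian varieties of positive dimension.

**Remark 3.3.** Our theta divisors do have other singularities. Choose two disjoint triples of non-zero elements of $G$, each of the form $\{\ell,\lambda,\ell+\lambda\}$. Every character takes the value $1$ somewhere on each triple. Where the six corresponding sections $e_+$ vanish, every term of (1.3) therefore vanishes doubly. Thus $\Sigma_2(\Theta)$ contains a subvariety of codimension six in $A$. We have not shown that such singularities can be removed by a deformation that preserves $Z$.

## References

[AM] A. Andreotti and A. Mayer, *On period relations for abelian integrals on algebraic curves*, Ann. Scuola Norm. Sup. Pisa **21** (1967), 189–238.

[CRSS] A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, *Quantum error correction and orthogonal geometry*, Phys. Rev. Lett. **78** (1997), 405–408.

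[D] O. Debarre, *Sur les variétés abéliennes dont le diviseur thêta est singulier en codimension 3*, Duke Math. J. **57** (1988), 221–273.

[EL] L. Ein and R. Lazarsfeld, *Singularities of theta divisors and the birational geometry of irregular varieties*, J. Amer. Math. Soc. **10** (1997), 243–258.

[HJ] S. Huang and Z. Jiang, *GV-subschemes and hyperelliptic Jacobians*, arXiv:2611.15799.

[Kol] J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton Univ. Press, 1995.

[LB] H. Lange and C. Birkenhake, *Complex Abelian Varieties*, Springer, 1992.

[MP] F. Meng and M. Popa, *The generic vanishing conjecture and singularities of theta divisors*, arXiv:2611.24361.

[Mum] D. Mumford, *On the equations defining abelian varieties, I*, Invent. Math. **1** (1966), 287–354.

[V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. **164** (2006), 569–590.
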